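\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{OP}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\title{The continued fraction of Stoneham's constant\\ contains every finite block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every finite block of positive integers occurs infinitely often among the partial quotients of Stoneham's constant $\sum_{k\ge1}3^{-k}2^{-3^k}$. The same is true of $\sum_{k\ge 1}c^{-k}b^{-c^k}$ for every prime power $c\ge3$ and every integer $b\ge2$ coprime to $c$. These numbers are normal to base $b$. As far as we know, they are the first of the classical normal numbers whose orbit under the Gauss map is shown to be dense.
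\end{abstract}

\section{Introduction}

Let $b,c\ge2$ be coprime integers. The associated \emph{Stoneham number} is
\begin{equation}\label{def_alpha}
\alpha_{b,c}:=\sum_{k=1}^{\infty}\frac{1}{c^k\,b^{c^k}} .
\end{equation}
Stoneham~\cite{St} proved that $\alpha_{b,c}$ is normal to base $b$ when $c$ is an odd prime and $b$ is a primitive root modulo $c^2$. Bailey and Crandall~\cite{BC} extended this to all coprime pairs. Together with Champernowne's constant, these are the standard examples of normal numbers. The best known of them is $\alpha_{2,3}$, which we call \emph{Stoneham's constant}. It is normal to base $2$ but not to base $6$, see~\cite{BB}.

Much less is known about their continued fractions. Queff\'elec~\cite{Qu} and Bugeaud~\cite[Chapter~10]{Bu} asked for explicit numbers that are normal with respect to both an integer base and the continued fraction algorithm. For the classical normal numbers, even the following weak form of the question has, to our knowledge, remained open.

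\begin{problem}\label{main_pb}
Does every finite block of positive integers occur in the sequence of partial quotients of $\alpha_{b,c}$?
\end{problem}

Equivalently, one asks whether the orbit of $\alpha_{b,c}$ under the Gauss map $x\mapsto 1/x \bmod 1$ is dense in $[0,1]$.

Almost every real number has this property. By a theorem of Einsiedler, Fishman and Shapira~\cite{EFS}, so does almost every point of the middle third Cantor set. Individual examples are usually built by prescribing the partial quotients, as in~\cite{AKS}. Scheerer~\cite{Sc} and Becher and Yuhjtman~\cite{BY} gave algorithms that compute numbers which are normal to every base and have a normal continued fraction. In the opposite direction, Temur~\cite{Te} constructed a number for which all these expansions have small entropy. These constructions give no information on a number specified in advance. For Champernowne's constant, the large partial quotients have been studied numerically in~\cite{Si}.

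The closest earlier work is that of Korobov~\cite{Ko}, who found the continued fractions of normal numbers defined by sparser series of the type~\eqref{def_alpha}. If each denominator in a series of unit fractions is divisible by the square of the preceding one, the continued fraction is given by the folding lemma~\cite{MF,Sh,vdPS}. It then consists of mirror copies of its own beginning, and many blocks never occur. For~\eqref{def_alpha} this divisibility fails by a growing power of $c$, so the folding lemma does not yield the expansion.

In this paper we answer Problem~\ref{main_pb} in the affirmative for every prime power $c\ge 3$ and every $b$. This covers all the pairs $(b,c)$ in Stoneham's theorem. Stoneham's constant is treated in Theorem~\ref{th_main} and the general case in Theorem~\ref{th_general}.

The partial quotients that precede a convergent $P/Q$ can be read off from $\overline P/Q$, where $\overline P$ is the inverse of $P$ modulo $Q$. It is therefore enough to show that these fractions are dense modulo~$1$. We fold one partial sum of~\eqref{def_alpha} about a later one, and obtain a two-parameter family of convergents $x_{j,n}$. For this family we compute $\overline P/Q$ up to an error that tends to zero.

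The result is expressed through $p$-adic quantities, where $p$ is the prime dividing $c$. When $j$ increases by $n$, the fraction $\overline P/Q$ is translated by a sum of two terms. The first comes from the $p$-adic logarithm of $b$ and is a rational number with a large denominator. The second is governed by the digits of the $p$-adic root of unity $\lim_k b^{c^k}$. If this root of unity is $\pm1$, as it is for $\alpha_{2,3}$, the first term alone gives density. In general we know next to nothing about these digits, and we use van der Waerden's theorem to bypass them. Congruences modulo prime powers along a doubly exponential family of approximations were used in~\cite{BZ}, where they produce large partial quotients.

\paragraph{Generalizations.} We prove that all blocks occur, but we do not determine their frequencies. The convergents that we use are too sparse for this, and the full normality question is left open.

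\begin{OP}
Is the continued fraction of $\alpha_{2,3}$ normal?
\end{OP}

Both of our assumptions on $c$ enter the proof. We need $c\ge3$ to know that the $x_{j,n}$ are convergents, and we take $c$ to be a prime power so that the sequence $b^{c^k}$ has a $p$-adic limit.

\begin{OP}
Solve Problem~\ref{main_pb} for $c=2$, and for all $c$ with at least two distinct prime factors.
\end{OP}

\section{General facts}

Throughout the paper $p$ is a prime, $c\ge3$ is a power of $p$, and $b\ge2$ is an integer not divisible by $p$. We write $\alpha:=\alpha_{b,c}$ and, for $k\ge1$,
$$
\beta_k:=b^{c^k},\qquad v_k:=c^k\beta_k,\qquad r_k:=\sum_{i=1}^k\frac1{v_i},\qquad u_k:=v_kr_k .
$$
Then $u_1=1$ and
\begin{equation}\label{rec_u}
u_{k+1}=1+c\,\beta_k^{\,c-1}u_k ,
\end{equation}
so each $u_k$ is an integer coprime to $bp$. Since $v_{k+1}/v_k^2=c^{1-k}\beta_k^{\,c-2}\ge c^{1-k}2^{c^k}\ge2$, we have
\begin{equation}\label{tail}
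0<\alpha-r_k<\frac{2}{v_{k+1}}\le\frac1{v_k^2}.
\end{equation}
In particular $\alpha$ is irrational. We write $\alpha=[0;a_1,a_2,\dots]$ and denote its convergents by $P_k/Q_k$. By Legendre's theorem~\cite[Theorem~184]{HW}, every reduced fraction $P/Q$ with $Q^2|\alpha-P/Q|<1/2$ is a convergent.

Let $\T:=\R/\Z$, and let $\|t\|$ be the distance from $t\in\T$ to $0$. For a prime $\ell$ and $z\in\Q_\ell$, choose $z'\in\Z[1/\ell]$ with $z-z'\in\Z_\ell$. The class of $z'$ in $\T$ depends only on $z$, and we denote it by $\{z\}_\ell$. The map $z\mapsto\{z\}_\ell$ is an additive homomorphism with kernel $\Z_\ell$. For $z\in\Q$ and a positive integer $m$ we put $\{z\}_m:=\sum_{\ell\mid m}\{z\}_\ell$, the sum being over primes. Decomposition into partial fractions gives
\begin{equation}\label{partial_fr}
\{z\}_m=z\quad\text{in }\T\qquad\text{for all } z\in\Z[1/m].
\end{equation}

For a reduced fraction $P/Q$ with $Q\ge2$, let $\overline P$ be an inverse of $P$ modulo $Q$, and put
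$$
\sigma(P/Q):=\overline P/Q\in\T .
$$
The difference $\overline P/Q-1/(PQ)$ is integral at each prime dividing $Q$. Hence
\begin{equation}\label{sigma_local}
\sigma(P/Q)=\Big\{\frac1{PQ}\Big\}_Q .
\end{equation}

\begin{proposition}\label{prop_criterion}
Suppose that every non-empty open arc of $\T$ contains $\sigma(P_k/Q_k)$ for infinitely many $k$. Then every finite block of positive integers occurs infinitely often in $a_1,a_2,\dots$
\end{proposition}

\begin{proof}
We use the classical identities
$$
P_kQ_{k-1}-P_{k-1}Q_k=(-1)^{k-1},\qquad Q_{k-1}/Q_k=[0;a_k,a_{k-1},\dots,a_1].
$$
The first shows that $Q_{k-1}/Q_k=\pm\sigma(P_k/Q_k)$ in $\T$. Given a block $(w_1,\dots,w_m)$, consider the open intervals
$$
I:=\{[0;2,w_m,\dots,w_1,s]:2<s<3\},\qquad 1-I=\{[0;1,1,w_m,\dots,w_1,s]:2<s<3\}.
$$
By assumption, $Q_{k-1}/Q_k$ lies in one of them for infinitely many $k$. None of the complete quotients up to and including $s$ is an integer, so the displayed partial quotients are the same in both expansions of such a rational number. By the second identity, $(w_1,\dots,w_m)$ equals either $(a_{k-m},\dots,a_{k-1})$ or $(a_{k-m-1},\dots,a_{k-2})$.
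\end{proof}

\section{Rational approximations to the Stoneham numbers}

We now introduce our family of convergents.

\begin{definition}\label{def_x}
Let $j\ge2$ and $n\ge1$. Put
$$
K:=j+n+1,\qquad d:=r_K-r_j,\qquad F:=d\,v_{K+1}-1,\qquad B:=\beta_j,\qquad C:=c^{j+n},
$$
and define
$$
x_{j,n}:=r_K+\frac dF .
$$
\end{definition}

\begin{remark}
The number $x_{j,n}$ is the image of $r_j$ under the parabolic M\"obius transformation that fixes $r_K$ and sends $\infty$ to $r_{K+1}$. If $v_K^2$ divided $v_{K+1}$, this transformation would belong to $\mathrm{SL}_2(\Z)$ and we would be in the setting of the folding lemma.
\end{remark}

From $F+1=d\,v_{K+1}$ we get two more expressions for $x_{j,n}$:
\begin{equation}\label{x_forms}
x_{j,n}=r_j+\frac{d^2v_{K+1}}{F}=r_{K+1}+\frac1{Fv_{K+1}} .
\end{equation}

\begin{lemma}\label{lem_conv}
The numbers $B$, $C$, $F$ are pairwise coprime positive integers. If $x_{j,n}=P/Q$ in lowest terms, then
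\begin{equation}\label{PQ}
Q=BCF,\qquad F\equiv-1\pmod B,\qquad P\equiv-c^nu_j\pmod B .
\end{equation}
For fixed $n$ and all sufficiently large $j$, the fraction $x_{j,n}$ is a convergent to $\alpha$.
\end{lemma}

\begin{proof}
The integer $e:=d\,v_K=\sum_{j<i\le K}v_K/v_i$ is congruent to $1$ modulo $bp$. We have $F=e\,c\,\beta_K^{\,c-1}-1$. Thus $F$ is a positive integer coprime to $ebp$, and $F\equiv-1\pmod B$. The first expression in~\eqref{x_forms} becomes
$$
x_{j,n}=\frac{u_j}{c^jB}+\frac{e^2\beta_K^{\,c-2}}{CF}.
$$
Both fractions are reduced. At a prime dividing $b$, only the first is non-integral. At a prime dividing $F$, only the second is. At $p$, the second has the strictly smaller valuation because $C=c^{j+n}$. Hence $Q=BCF$ and $P=c^nFu_j+Be^2\beta_K^{\,c-2}$, which proves~\eqref{PQ}.

By~\eqref{tail} we have $d<2/v_{j+1}<1$, so $F<v_{K+1}$. Using~\eqref{tail} again, we find $0<\alpha-r_{K+1}<1/(Fv_{K+1})$. The second expression in~\eqref{x_forms} now gives $|\alpha-x_{j,n}|<1/(Fv_{K+1})$. Therefore
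$$
Q^2|\alpha-x_{j,n}|<\frac{B^2C^2F}{v_{K+1}}<B^2C^2d<\frac{2B^2C^2}{v_{j+1}}=\frac{2c^{\,j+2n-1}}{\beta_j^{\,c-2}} .
$$
Since $c\ge3$, the right hand side tends to $0$ as $j\to\infty$, and Legendre's theorem applies.
\end{proof}

The next lemma expresses $\sigma(x_{j,n})$ through a single $p$-adic fractional part. Here and below, $o(1)$ denotes an element of $\R$ or $\T$ that tends to $0$ as $j\to\infty$ with $n$ fixed.

\begin{lemma}\label{lem_sigma}
The number $H:=d-r_K/u_{K+1}$ is non-zero. With
\begin{equation}\label{def_W}
W_{j,n}:=\frac{v_{j+1}}{B^2C^2}-\frac1{B^2C^2H}+c^{-2n}\Big(r_j-\frac2{v_j}\Big)
\end{equation}
we have
$$
\sigma(x_{j,n})=\{W_{j,n}\}_p-c^{-2n}\alpha+o(1)\quad\text{in }\T .
$$
\end{lemma}

\begin{proof}
Write $x:=x_{j,n}=P/Q$ and $z:=1/(PQ)$. By~\eqref{sigma_local} and Lemma~\ref{lem_conv},
\begin{equation}\label{three_parts}
\sigma(x)=\{z\}_F+\{z\}_p+\{z\}_b .
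\end{equation}

We begin with the first two terms. By~\eqref{x_forms} we have $Fv_{K+1}x=Fu_{K+1}+1$. Since $u_{K+1}-1=v_{K+1}r_K$, it follows that
$$
\frac{Fx}{u_{K+1}}=d-\frac1{v_{K+1}}+\frac1{v_{K+1}u_{K+1}}=d-\frac{r_K}{u_{K+1}}=H .
$$
In particular $H>0$. Put $z_1:=v_{K+1}/(B^2C^2F)$. Using $P=BCFx$ we compute
$$
z-z_1=\frac{1-Fv_{K+1}x}{B^2C^2F^2x}=-\frac{u_{K+1}}{BCP}=-\frac1{B^2C^2H}.
$$
The integer $BCP$ is coprime to $F$, so $\{z\}_F=\{z_1\}_F$. As $B^2$ divides $v_{K+1}$, we have $z_1\in\Z[1/(pF)]$, and~\eqref{partial_fr} gives $\{z_1\}_F=z_1-\{z_1\}_p$. Hence
\begin{equation}\label{Fp_part}
\{z\}_F+\{z\}_p=z_1-\Big\{\frac1{B^2C^2H}\Big\}_p .
\end{equation}
To evaluate the real number $z_1$, write $F/v_{K+1}=d-1/v_{K+1}=1/v_{j+1}+h$. Since $K\ge j+2$, the estimate~\eqref{tail} gives $0<h<v_{j+1}^{-2}$. Thus $0<v_{j+1}-v_{K+1}/F<1$. The number $v_{j+1}/(B^2C^2)$ lies in $\Z[1/p]$, so
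\begin{equation}\label{z1_real}
z_1=\Big\{\frac{v_{j+1}}{B^2C^2}\Big\}_p+o(1)\quad\text{in }\T .
\end{equation}

We turn to the third term of~\eqref{three_parts}. By~\eqref{PQ},
$$
PQ/B=PCF\equiv c^{\,j+2n}u_j\pmod B .
$$
By~\eqref{rec_u}, the integer $(u_j-1)^2$ is divisible by $\beta_{j-1}^{\,2c-2}$, and hence by $B=\beta_{j-1}^{\,c}$. So $2-u_j$ is an inverse of $u_j$ modulo $B$. It follows that $z$ differs from
$$
z_2:=\frac{2-u_j}{c^{\,j+2n}B}=-c^{-2n}\Big(r_j-\frac2{v_j}\Big)
$$
by a number that is integral at every prime dividing $b$. We have $z_2\in\Z[1/(bp)]$, and $z_2=-c^{-2n}\alpha+o(1)$ in $\R$. Therefore, by~\eqref{partial_fr},
\begin{equation}\label{b_part}
\{z\}_b=z_2-\{z_2\}_p=-c^{-2n}\alpha+\Big\{c^{-2n}\Big(r_j-\frac2{v_j}\Big)\Big\}_p+o(1).
\end{equation}
Substituting \eqref{Fp_part}, \eqref{z1_real} and \eqref{b_part} into \eqref{three_parts} finishes the proof.
\end{proof}

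\section{Blocks in the continued fraction of Stoneham's constant}

We keep $b$ and $c$ general until the last theorem of this section. Our first task is to expand $W_{j,n}$ in $\Q_p$. We write $O_p(A)$ for an element of $A\Z_p$.

If $p$ is odd, then $b=\zeta\exp(\lambda)$ in $\Z_p$, where $\zeta^{p-1}=1$ and $\lambda\in p\Z_p$. If $p=2$, then $b=\pm\exp(\lambda)$ with $\lambda\in4\Z_2$, and we put $\zeta:=1$. In both cases $\zeta^c=\zeta$, and $\lambda\ne0$ because $b$ is not a root of unity. For all $k\ge1$ we have $\beta_k=\zeta\exp(c^k\lambda)$. All the numbers $\lambda^i/i!$ lie in $\Z_p$, so
\begin{equation}\label{beta_exp}
\beta_k^{\,s}=\zeta^s\big(1+s\,c^k\lambda+O_p(c^{2k})\big)\qquad(s\in\Z).
\end{equation}
We put $\omega:=\zeta^{-1}$.

\begin{lemma}\label{lem_padic}
For every $n\ge1$ there is $\gamma_n\in\Q_p$ such that, for all $j\ge2n$,
$$
W_{j,n}=-\omega\Big(\frac c{c-1}+\frac{c-1}{c^n-1}\Big)c^{-j-2n}-\omega\lambda\,j\,c^{-2n}+\gamma_n+O_p(1).
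$$
\end{lemma}

\begin{proof}
By~\eqref{beta_exp},
\begin{equation}\label{v_exp}
1/v_k=\omega c^{-k}-\omega\lambda+O_p(c^k).
\end{equation}
The error terms form a convergent series in $\Z_p$. Summing over $k$, we obtain a constant $\kappa\in\Z_p$ such that
\begin{equation}\label{r_exp}
r_k=-\frac{\omega c^{-k}}{c-1}-\omega\lambda k+\kappa+O_p(c^k).
\end{equation}
In particular,
$$
u_k=\beta_k\,c^kr_k=\frac1{1-c}+O_p(c^k).
$$
Hence $u_K/u_{K+1}=1+O_p(c^K)$, and so $r_K/u_{K+1}=1/v_K+O_p(1)$. Let $E:=(c^n-1)/(c-1)$, which is a $p$-adic unit. By~\eqref{v_exp},
$$
H=\sum_{i=j+1}^{j+n}\frac1{v_i}+O_p(1)=\frac{\omega E}{C}+O_p(1),
\qquad\text{whence}\qquad
\frac1{C^2H}=\frac{\zeta}{EC}+O_p(1).
$$
We now expand the three terms of~\eqref{def_W}. Using \eqref{beta_exp}--\eqref{r_exp}, the equality $\zeta^{c-2}=\omega$ and the assumption $j\ge2n$, we get
\begin{align*}
\frac{v_{j+1}}{B^2C^2}=c^{1-j-2n}\beta_j^{\,c-2}&=\omega\,c\cdot c^{-j-2n}+\omega\lambda(c-2)c^{1-2n}+O_p(1),\\
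\frac1{B^2C^2H}&=\omega\,\frac{c^n}{E}\,c^{-j-2n}-\frac{2\omega\lambda}{Ec^n}+O_p(1),\\
c^{-2n}\Big(r_j-\frac2{v_j}\Big)&=-\omega\Big(2+\frac1{c-1}\Big)c^{-j-2n}-\omega\lambda\,j\,c^{-2n}+\frac{\kappa+2\omega\lambda}{c^{2n}}+O_p(1).
\end{align*}
We collect the terms that do not depend on $j$ into $\gamma_n$. It remains to note that
$$
c-\frac{c^n}E-2-\frac1{c-1}=-\frac c{c-1}-\frac{c-1}{c^n-1}. \qedhere
$$
\end{proof}

The denominator $c^n-1$ disappears when we compare the indices $j$ and $j+n$. To state the result we need some notation.

\begin{definition}
For $m,n\ge1$ define the following points of $\T$:
$$
y_m:=\Big\{\frac{\omega\,c^{-m}}{c-1}\Big\}_p,\qquad \delta_n:=\{\omega\lambda\,n\,c^{-2n}\}_p .
$$
Let $Y\subset\T$ be the set of limits of convergent subsequences of $(y_m)$.
\end{definition}

We have $c\,y_{m+1}=y_m$. Thus $Y$ is a non-empty compact set with $cY\subset Y$. The order of $\delta_n$ in $\T$ is a power of $p$, and it satisfies
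\begin{equation}\label{order}
\operatorname{ord}(\delta_n)\ge|\lambda n c^{-2n}|_p\ge\frac{|\lambda|_p\,c^{2n}}{n}\longrightarrow\infty\qquad(n\to\infty).
\end{equation}

\begin{proposition}\label{prop_step}
For fixed $n\ge1$ and $j\to\infty$,
$$
\sigma(x_{j+n,n})-\sigma(x_{j,n})=c\,y_{j+2n}+(c^2-3c+1)\,y_{j+3n}-\delta_n+o(1).
$$
\end{proposition}

\begin{proof}
For $j\ge2n$, Lemma~\ref{lem_padic} gives
\begin{align*}
W_{j+n,n}-W_{j,n}&=\omega\Big(\frac{c\,(c^n-1)}{c-1}+c-1\Big)c^{-j-3n}-\omega\lambda\,n\,c^{-2n}+O_p(1)\\
&=c\,\frac{\omega c^{-j-2n}}{c-1}+(c^2-3c+1)\,\frac{\omega c^{-j-3n}}{c-1}-\omega\lambda\,n\,c^{-2n}+O_p(1).
\end{align*}
Apply the homomorphism $\{\cdot\}_p$ and use Lemma~\ref{lem_sigma}.
\end{proof}

The coefficients $c$ and $c^2-3c+1$ are positive integers with sum $(c-1)^2$. So if $y_m$ stays close to a point $y$ along a progression of difference $n$, the corresponding values of $\sigma$ follow the rotation by $(c-1)^2y-\delta_n$. The next lemma makes this precise.

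\begin{definition}
Let $\eps>0$ and $N\ge1$. A point $t\in\T$ is \emph{$(\eps,N)$-good} if every point of $\T$ is at distance less than $\eps$ from one of $0,t,2t,\dots,Nt$.
\end{definition}

\begin{lemma}\label{lem_progression}
Suppose that for every $\eps>0$ there exist integers $N,n\ge1$ and a point $y\in Y$ such that
\begin{enumerate}
\item[\rm(i)] $\|c^{in}y-y\|<\eps/(c^2N)$ for $0\le i\le N$;
\item[\rm(ii)] $t:=(c-1)^2y-\delta_n$ is $(\eps,N)$-good.
\end{enumerate}
Then every finite block of positive integers occurs infinitely often among the partial quotients of $\alpha$.
\end{lemma}

\begin{proof}
Fix $\eps$ and corresponding $N$, $n$, $y$. Let $m$ tend to infinity along a sequence on which $y_m\to y$, and put $j:=m-(N+2)n$. For $0\le i\le N$ we have $y_{j+2n+in}=c^{(N-i)n}y_m$. By (i), once $m$ is large,
$$
\|y_{j+2n+in}-y\|<\frac{\eps}{c^2N}\qquad(0\le i\le N).
$$
We apply Proposition~\ref{prop_step} at the indices $j,j+n,\dots,j+(N-1)n$ and obtain
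$$
\big\|\sigma(x_{j+(i+1)n,n})-\sigma(x_{j+in,n})-t\big\|\le\frac\eps N+o(1)\qquad(0\le i<N).
$$
Hence, for large $m$,
$$
\big\|\sigma(x_{j+in,n})-\sigma(x_{j,n})-it\big\|<2\eps\qquad(0\le i\le N).
$$
By (ii), every point of $\T$ is then within $3\eps$ of one of the points $\sigma(x_{j+in,n})$, $0\le i\le N$. By Lemma~\ref{lem_conv}, for large $m$ the fractions $x_{j+in,n}$ are convergents to $\alpha$, and their denominators tend to infinity with $m$. So every point of $\T$ is within $3\eps$ of $\sigma(P_k/Q_k)$ for infinitely many $k$. As $\eps$ is arbitrary, Proposition~\ref{prop_criterion} applies.
\end{proof}

\begin{lemma}\label{lem_rational}
If $Y$ contains a rational point, then the hypothesis of Lemma~\ref{lem_progression} holds.
\end{lemma}

\begin{proof}
Multiplying this point by a suitable power of $c$, we obtain $y\in Y$ whose order $M$ is finite and prime to $p$. There are arbitrarily large $n$ with $c^n\equiv1\pmod M$. For such $n$ we have $c^{in}y=y$ for all $i\ge0$, so (i) holds for every $\eps$ and $N$.

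The orders of $(c-1)^2y$ and $\delta_n$ are coprime. Hence $t=(c-1)^2y-\delta_n$ has finite order $N\ge\operatorname{ord}(\delta_n)$. Given $\eps$, we use~\eqref{order} to choose $n$ so that $N>1/\eps$. The multiples of $t$ then form the subgroup of order $N$ in $\T$, and (ii) follows.
\end{proof}

\begin{theorem}\label{th_main}
Every finite block of positive integers occurs infinitely often among the partial quotients of Stoneham's constant $\alpha_{2,3}$. The same holds for $\alpha_{b,c}$ whenever $c\ge3$ is a power of a prime $p$ and $b\equiv\pm1\pmod p$.
\end{theorem}

\begin{proof}
Here $\omega=\pm1$, so $(c-1)y_m=\pm c^{-m}$ in $\T$ by~\eqref{partial_fr}. This tends to $0$. Therefore every $y\in Y$ satisfies $(c-1)y=0$ and is rational. The result follows from Lemmas~\ref{lem_rational} and~\ref{lem_progression}.
\end{proof}

\section{Numbers $\alpha_{b,c}$ for an arbitrary prime power $c\ge3$}

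If $b\not\equiv\pm1\pmod p$, then $\omega$ is an irrational algebraic element of $\Z_p$, and we cannot decide whether $Y$ contains a rational point. We show that the absence of such a point also leads to the conclusion. The tool is van der Waerden's theorem~\cite{vdW}: if the non-negative integers are partitioned into finitely many classes, then one of the classes contains arbitrarily long arithmetic progressions.

\begin{lemma}\label{lem_irrational}
If $Y$ contains no rational point, then the hypothesis of Lemma~\ref{lem_progression} holds.
\end{lemma}

\begin{proof}
Fix $\eps>0$. For $N\ge1$, let $U_N$ be the set of pairs $(y,\delta)\in Y\times\T$ such that at least one of the points
\begin{equation}\label{two_points}
(c-1)^2y-\delta,\qquad (c-1)^2cy-\delta
\end{equation}
is $(\eps,N)$-good. The function $t\mapsto\max_{z\in\T}\min_{0\le i\le N}\|z-it\|$ is continuous, so $U_N$ is open in $Y\times\T$. Clearly $U_N\subset U_{N+1}$.

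The two points~\eqref{two_points} differ by $(c-1)^3y$, which is irrational. Hence one of them is irrational, and it is $(\eps,N)$-good for all large $N$. So the sets $U_N$ cover $Y\times\T$. By compactness we may fix $N$ with $U_N=Y\times\T$.

Choose any $y^*\in Y$. Partition $\T$ into finitely many arcs of length less than $\eps/(c^3N)$, and classify the integers $k\ge0$ according to the arc that contains $c^ky^*$. By van der Waerden's theorem, one class contains a progression $k,k+n,\dots,k+Nn$ with $n\ge1$. The point $y':=c^ky^*$ lies in $Y$ and satisfies
$$
\|c^{in}y'-y'\|<\frac{\eps}{c^3N}\qquad(0\le i\le N).
$$
Thus condition (i) of Lemma~\ref{lem_progression} holds both for $y=y'$ and for $y=cy'\in Y$. Since $(y',\delta_n)\in U_N$, condition (ii) holds for at least one of these two choices.
\end{proof}

\begin{theorem}\label{th_general}
Let $c\ge3$ be a prime power and let $b\ge2$ be an integer coprime to $c$. Then every finite block of positive integers occurs infinitely often among the partial quotients of $\alpha_{b,c}$. In other words, the orbit of $\alpha_{b,c}$ under the Gauss map is dense in $[0,1]$.
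\end{theorem}

\begin{proof}
One of Lemmas~\ref{lem_rational} and~\ref{lem_irrational} applies, and Lemma~\ref{lem_progression} gives the conclusion.
\end{proof}

It follows that the convergents to these numbers realize every possible quality of approximation.

\begin{corollary}
For $b$ and $c$ as in Theorem~\ref{th_general}, the set of limit points of the sequence $Q_k|Q_k\alpha_{b,c}-P_k|$ is the whole interval $[0,1]$.
\end{corollary}

\begin{proof}
The terms of this sequence lie in $(0,1)$ and are given by the classical formula
$$
Q_k|Q_k\alpha-P_k|=\big([a_{k+1};a_{k+2},\dots]+[0;a_k,\dots,a_1]\big)^{-1}.
$$
Given $\theta\in(0,1)$, write $1/\theta=[s_1;s_2,\dots]+[0;s'_1,s'_2,\dots]$ as the sum of an irrational number greater than $1$ and an irrational number in $(0,1)$. By Theorem~\ref{th_general}, for every $m$ there are infinitely many $k$ with
$$
(a_{k-m+1},\dots,a_{k+m})=(s'_m,\dots,s'_1,s_1,\dots,s_m).
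$$
Letting $m\to\infty$ shows that $\theta$ is a limit point. The set of limit points is closed, so it equals $[0,1]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} R. Adler, M. Keane, M. Smorodinsky, \emph{A construction of a normal number for the continued fraction transformation}, J. Number Theory 13 (1981), 95--105.

\bibitem{BZ} D. Badziahin, E. Zorin, \emph{Thue--Morse constant is not badly approximable}, Int. Math. Res. Not. (2015), no.~19, 9618--9637.

\bibitem{BB} D. H. Bailey, J. M. Borwein, \emph{Nonnormality of Stoneham constants}, Ramanujan J. 29 (2012), 409--422.

\bibitem{BC} D. H. Bailey, R. E. Crandall, \emph{Random generators and normal numbers}, Experiment. Math. 11 (2002), 527--546.

\bibitem{BY} V. Becher, S. A. Yuhjtman, \emph{On absolutely normal and continued fraction normal numbers}, Int. Math. Res. Not. (2019), no.~19, 6136--6161.

\bibitem{Bu} Y. Bugeaud, \emph{Distribution Modulo One and Diophantine Approximation}, Cambridge University Press, 2012.

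\bibitem{EFS} M. Einsiedler, L. Fishman, U. Shapira, \emph{Diophantine approximations on fractals}, Geom. Funct. Anal. 21 (2011), 14--35.

\bibitem{HW} G. H. Hardy, E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{Ko} A. N. Korobov, \emph{Continued fractions of certain normal numbers}, Math. Notes 47 (1990), 128--132.

\bibitem{MF} M. Mend\`es France, \emph{Sur les fractions continues limit\'ees}, Acta Arith. 23 (1973), 207--215.

\bibitem{vdPS} A. J. van der Poorten, J. Shallit, \emph{Folded continued fractions}, J. Number Theory 40 (1992), 237--250.

\bibitem{Qu} M. Queff\'elec, \emph{Old and new results on normality}, in: Dynamics \& Stochastics, IMS Lecture Notes Monogr. Ser. 48 (2006), 225--236.

\bibitem{Sc} A.-M. Scheerer, \emph{On the continued fraction expansion of absolutely normal numbers}, arXiv:1701.07979.

\bibitem{Sh} J. Shallit, \emph{Simple continued fractions for some irrational numbers}, J. Number Theory 11 (1979), 209--217.

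\bibitem{Si} J. K. Sikora, \emph{On the high water mark convergents of Champernowne's constant in base ten}, arXiv:1210.1263.

\bibitem{St} R. G. Stoneham, \emph{On absolute $(j,\varepsilon)$-normality in the rational fractions with applications to normal numbers}, Acta Arith. 22 (1973), 277--286.

\bibitem{Te} F. Temur, \emph{Simultaneously small continued fraction entropy and base $b$ entropy}, arXiv:2609.16362.

\bibitem{vdW} B. L. van der Waerden, \emph{Beweis einer Baudetschen Vermutung}, Nieuw Arch. Wisk. 15 (1927), 212--216.

\end{thebibliography}

\end{document}
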